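\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\D}{\mathscr D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\BB}{\mathbf B}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\tp}{top}

\title{Extended $T$-Systems of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the $3$-term relation of Mukhin and Young, in every untwisted type, for each real prime module whose leftmost and rightmost zeros are simple. Outside type $E$ this includes all minimal affinizations with linear support. We then show that such relations form a closed system containing these minimal affinizations exactly in types $A_n$, $B_n$, $C_3$, $D_4$, $G_2$. In particular, the conjecture that a closed extended $T$-system exists in all types is false.
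\end{abstract}

\section{Introduction}

The $T$-system writes certain products of two Kirillov--Reshetikhin modules of a quantum affine algebra as sums of two simple classes. Mukhin and Young \cite{MY} proposed the following extension. Given a simple module $\cT$, remove from its Drinfeld polynomials the rightmost zero, the leftmost zero, or both, and call the resulting simple modules $\cL$, $\cR$, $\cB$. One asks for a relation
\begin{equation}\label{rel}
[\cL][\cR]=[\cT][\cB]+[\cS]
\end{equation}
with $\cT\otimes\cB$ and $\cS$ simple. One starts from the minimal affinizations and repeats the construction with the prime factors of $\cS$, called sources. The question is whether this can be continued indefinitely.

It can in types $A$ and $B$ \cite{MY}. Li and Mukhin \cite{LM} proved that it can in type $G_2$, and recorded the conjecture that it can in all types. Li \cite{Li} found subsystems in type $C_3$ for the minimal affinizations supported on at most two nodes. Naoi \cite{Nao} gave a sufficient condition for \eqref{rel} in terms of poles of $R$-matrices, with a formula for $\cS$, and verified it for snake modules attached to duality data of type $A$. He lists the other types as an open problem.

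In this paper we prove \eqref{rel} in all types, assuming only that $\cT$ is real and prime and that the two removed zeros are simple, see Theorem~\ref{main}. This applies to all minimal affinizations of non-simply-laced type, see Theorem~\ref{real}. We then settle the conjecture, see Theorem~\ref{closed}: the procedure works in types $C_3$ and $D_4$, and it breaks down in types $C_n$ ($n\ge4$), $D_n$ ($n\ge5$), $E_6$, $E_7$, $E_8$, $F_4$.

Instead of $q$-characters we use the $R$-matrix invariants of Kashiwara, Kim, Oh and Park, and we write simple classes as invariants of flags. The chain of flags is the one used for double Bott--Samelson cells \cite{SW}. Our way of moving flags is close to the freezing operators studied in \cite{FQ} and to the cyclic symmetry in \cite{GS}. Lemma~\ref{irr} is due to Sakamoto \cite{Sak}; we include a short proof.

Two questions are left open. We do not decide whether all minimal affinizations of type $E$ are real. Also, the positive results in type $D$ concern minimal affinizations whose support lies on a path, and not those whose support meets all three arms.

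Section~\ref{bg} collects background and Section~\ref{mr} states the results. Theorem~\ref{main} is proved in Section~\ref{s4}. Section~\ref{s5} introduces the flags, which are used in Sections~\ref{s6}--\ref{s8} to prove the other two theorems.

\section{Background}\label{bg}

\subsection{Cartan data}
Let $\g$ be a complex simple Lie algebra, and let $r_i$ be the coprime positive integers symmetrizing its Cartan matrix. As in \cite{KKOP1,KKOP2}, $q$ is an indeterminate. Let $\Gamma$ be the Dynkin diagram of $\g$ in types $ADE$, and the diagram $A_{2n-1}$, $D_{n+1}$, $E_6$, $D_4$ in types $B_n$, $C_n$, $F_4$, $G_2$ respectively. Let $\pi$ be the folding of $\Gamma$ onto the diagram of $\g$, and put $r_i=r_{\pi(i)}$ for $i\in\Gamma$. We write $i\sim j$ for adjacent nodes. The longest element $w_0$ for $\Gamma$ has length $N$ and induces the involution $i\mapsto i^*$.

We work in the Hernandez--Leclerc category $\mathscr C^0$ of finite-dimensional $U_q\hat\g$-modules, with Grothendieck ring $K$ and duality functor $\D$. In formulas we identify a module with its class. A simple module is \emph{real} if its tensor square is simple, and \emph{prime} if it is non-trivial and not a tensor product of two non-trivial modules. Two simple modules \emph{commute} if their tensor product is simple.

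\subsection{$R$-matrix invariants}
To simple modules $M$, $M'$ one attaches integers $\Lambda(M,M')$ and $\dd(M,M')=\frac12(\Lambda(M,M')+\Lambda(M',M))\ge0$, invariant under $\D$. They have the following properties, see \cite{KKKO}, \cite[Sections~3,~4]{KKOP1}, \cite[Section~2]{KKOP2}. Let $X$ be real.
\begin{enumerate}
\item[(R1)] If $S$ is a composition factor of $M\otimes M'$ and $Z$ is simple, then $\Lambda(Z,S)\le\Lambda(Z,M)+\Lambda(Z,M')$, and similarly for $\Lambda(S,Z)$ and $\dd(Z,S)$.
\item[(R2)] $X\otimes M$ has a simple head $X\nabla M$ and a simple socle $M\nabla X$, and $(X\nabla M)\nabla\D X=M=\D^{-1}X\nabla(M\nabla X)$. It is simple if and only if $\dd(X,M)=0$.
\item[(R3)] $\Lambda(X,X\nabla M)=\Lambda(X,M)$, and all the remaining composition factors of $X\otimes M$ have smaller $\Lambda(X,\cdot)$. The same holds for $\Lambda(\cdot,X)$ and $M\nabla X$. Hence, if $\dd(X,M)>0$, all composition factors have $\dd(X,\cdot)<\dd(X,M)$.
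\item[(R4)] If $\dd(X,M)=1$, then $X\otimes M$ has length two. If moreover $M$ is real, both composition factors are real.
\end{enumerate}

\subsection{Words and Kirillov--Reshetikhin modules}
The fundamental modules can be listed as $S_k=L(Y_{\pi(i_k),q^{p_k}})$, $k\in\mathbb Z$, with \emph{letters} $i_k\in\Gamma$ and $p_k\le p_{k+1}$, so that the following holds \cite{FO}, \cite[Section~6]{KKOP2}. Any $N$ consecutive letters form a reduced word for $w_0$, and $S_{k+N}=\D S_k$. Successive occurrences of a letter $i$ differ in $p_k$ by $2r_i$. Letters $i\sim j$ with no $i$ or $j$ between them differ in $p_k$ by $\min(r_i,r_j)$.

We fix any such list and call it the \emph{standard word}. It gives meaning to ``leftmost'' and ``rightmost'' when several zeros have the same spectral parameter.

More generally, any reduced word for $w_0$, extended by $i_{k+N}=i_k^*$, defines real cuspidal modules $S_k$ with $S_{k+N}=\D S_k$. For each such word we have the following facts, see \cite[Sections~3,~5,~6]{PBW} and \cite[Sections~4,~7,~8]{KKOP2}.
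\begin{enumerate}
\item[(W1)] $K$ is the polynomial ring in $z_k=[S_k]$. Each simple module is the head of a unique product $S_{k_1}\otimes S_{k_2}\otimes\cdots$ with $k_1\ge k_2\ge\cdots$; we call the $k_a$ its \emph{zeros}. The subring $K_{(r,t]}$ generated by $z_{r+1},\dots,z_t$ is spanned by the simple modules with zeros in $(r,t]$. If $z_k$ is the first or last variable of a simple module, its degree is the multiplicity of the zero $k$, and its leading coefficient is the simple module obtained by removing all copies of $k$.
\item[(W2)] $\dd(\D S_l,S_k)=\delta_{kl}$ for $k\le l$.
\item[(W3)] Let $W_i(r,t)$ be the simple module whose zeros are the $k\in(r,t]$ with $i_k=i$. These modules satisfy the $T$-system, and $W_i(r,t)$ commutes with all simple modules in $K_{(r,t]}$. The non-trivial $W_i(k,t)$, $k\ge r$, form a cluster of $K_{(r,t]}$. All monomials in this cluster are simple, and its exchange matrix is compatible with $\Lambda$.
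\end{enumerate}
We call passing to the leading coefficient in (W1) \emph{truncation}. It is multiplicative, so it preserves reality. For the standard word the $W_i(r,t)$ are the Kirillov--Reshetikhin modules.

\subsection{Minimal affinizations}
A minimal affinization is \emph{linear} if its support lies on a path in the Dynkin diagram of $\g$. This is automatic outside types $D$ and $E$. By \cite{CP1,CP2}, these are the modules whose zeros move monotonically along a path, with consecutive zeros $Y_{i,q^p}$, $Y_{i',q^{p'}}$ satisfying
\begin{equation}\label{gap}
p'-p=r_i+r_{i'}+\sum\max(r_j,r_{j'}),
\end{equation}
where the sum is over the edges $\{j,j'\}$ between $i$ and $i'$. They are prime \cite{CMY}.

\section{Main results}\label{mr}

Let $\cT$ be a non-fundamental prime module, and define $\cL$, $\cR$, $\cB$ by removing one copy of its rightmost zero, of its leftmost zero, or of both.

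\begin{Theorem}\label{main}
Let $\g$ be of any type. Suppose that $\cT$ is real and that its leftmost and rightmost zeros have multiplicity one. Then $\cL\otimes\cR$ has length two and \eqref{rel} holds, where $\cT\otimes\cB$ and $\cS$ are real simple modules.
\end{Theorem}

If $x$, $y$ are the first and last variables of $\cT$, then by (W1)
\[
\cS=\Wr(\cT):=\partial_x\cT\,\partial_y\cT-\cT\,\partial_x\partial_y\cT .
\]

\begin{Theorem}\label{real}
If $\g$ is not of type $E$, every linear minimal affinization is real, and so satisfies \eqref{rel} unless it is fundamental. In type $E$ the same holds when the support lies in the union of one arm and the branch node.
\end{Theorem}

Call a set $\cK$ of prime modules \emph{closed} if, for each non-fundamental $\cT\in\cK$, the difference $\cL\cR-\cT\cB$ is the class of a simple module $\cS$, and $\cL$, $\cR$, $\cB$, $\cS$ are tensor products of members of $\cK$.

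\begin{Theorem}\label{closed}
A closed set containing all linear minimal affinizations exists if and only if $\g$ is of type $A_n$, $B_n$, $C_3$, $D_4$ or $G_2$. In these types it can be chosen so that all its members are real and all $\cT\otimes\cB$ are simple.
\end{Theorem}

Thus the procedure works exactly when $\Gamma$ does not contain $D_5$. For types $A$ and $B$, Theorems~\ref{real} and~\ref{closed} are known \cite{MY,Nao}, and we do not consider these types again. In type $G_2$ we obtain a new proof of the closure and irreducibility statements of \cite{LM}.

\section{Proof of Theorem~\ref{main}}\label{s4}

\subsection{The grading attached to a real module}
For a real module $X$, let $\mathscr B_X\subset K[X^{-1}]$ consist of the elements $X^{-n}M$ with $n\geq0$ and $M$ simple and commuting with $X$.

\begin{Lemma}\label{grad}
\begin{enumerate}
\item[(a)] $\mathscr B_X$ is a basis of $K[X^{-1}]$, and $\deg X^{-n}M=\Lambda(X,M)$ is a ring grading.
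\item[(b)] For simple $M$, the highest and lowest homogeneous components of $M$ belong to $\mathscr B_X$ and have degrees $\Lambda(X,M)$ and $-\Lambda(M,X)$. Each of them determines $M$.
\item[(c)] If $S=Xf$ with $S$ simple and $f\in K$, then $f$ is a simple class and $S=X\otimes f$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (R3), for large $n$ all composition factors of $X^n\otimes M$ commute with $X$. So $\mathscr B_X$ spans, and it is clearly independent. If $M$, $M'$ commute with $X$ and $S$ is a composition factor of $M\otimes M'$, the two upper bounds in (R1) for $\Lambda(X,S)$ and $\Lambda(S,X)$ add up to $0$. Hence both are equalities, which gives (a).

By (R3) and induction on $\dd(X,M)$, the highest component $\tp M$ has degree $\Lambda(X,M)$ and equals $X^{-1}\tp(X\nabla M)$. With (R2) this gives (b) for the highest component, and the lowest is treated in the same way.

By (b), the extreme components of the simple constituents of $f$ cannot cancel. So in (c) some constituent $M$ has $X\nabla M=S$. Since $f$ and $S$ have the same extreme degrees, $\dd(X,M)\le\dd(X,S)$. By (R3), $\dd(X,M)=0$, and $f=M$.
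\end{proof}

\begin{Lemma}[\cite{Sak}]\label{irr}
The class of a real prime module is an irreducible polynomial.
\end{Lemma}

\begin{proof}
Let $X$ be real and $X=fg$ in $\mathbb C\otimes K_{(r,t]}$. Let $W_a$ be the cluster in (W3), and put $u_a=\tp W_a$. The monomials $u^c=\tp W^c$ are distinct elements of $\mathscr B_X$. So for large $n$ all monomials in $X$ and the $X^nu_a$ are simple, and $Z=X\prod_aX^nu_a$ is real.

For the grading attached to $Z$, the element $X$ is homogeneous, hence so are $f$ and $g$. By Lemma~\ref{grad}(b), each constituent $M$ of $f$, $g$ or $X$ commutes with $Z$. Therefore $Mu^c\in\mathscr B_X$ for all $c\ge0$. Now take highest components, with respect to $X$, in a Laurent expansion $MW^c=\sum a_dW^d$. We find that $M$ is a Laurent monomial in the $u_a$. Thus $fg=X$ is a factorization of a monomial in a Laurent polynomial ring, and $f$, $g$ have one constituent each. If $X$ is prime, one of them is constant.
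\end{proof}

\subsection{The relation}
The modules $\cL$, $\cR$, $\cB$ are truncations of $\cT$, so they are real. Let $k$ be the leftmost zero of $\cT$, and put $X=\D^{-1}S_k$. By (R2), $\cR$ is a composition factor of $X\otimes\cT$, and $\cB$ is one of $X\otimes\cL$. By (R1) and (W2), $\dd(X,\cT)\le1$ and $\dd(X,\cL)\le1$.

Since $\cT$ is real, (R3) gives $\dd(\cT,\cR)=0$. Symmetrically, $\dd(\cT,\cL)=0$. Hence
\[
\dd(\cL,\cR)\le\dd(\cL,\cT)+\dd(\cL,X)\le1,\qquad
\dd(\cT,\cB)\le\dd(\cT,\cL)+\dd(\cT,X)\le1 .
\]
By (R4), $\cL\cR=H+\cS$ and $\cT\cB=H+\cS'$. Here $H$ is the real simple module with the common highest $l$-weight, and each of $\cS$, $\cS'$ is zero or real simple.

The irreducible polynomial $\cT$ involves both $x$ and $y$, so it does not divide $\cL\cR$. Thus $\cS\ne\cS'$. The difference $\cS-\cS'=\Wr(\cT)$ involves neither $x$ nor $y$, because $\cT$ is linear in each of them.

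Suppose that $\cS'\neq0$. Then the zeros of $\cS'$, like those of $\cB$, lie strictly between the extreme zeros of $\cT$. As $\cS'$ is the head or the socle of $\cT\otimes\cB$, (R2) shows that $\cT$ is a composition factor of $\cS'\otimes\D\cB$ or of $\cS'\otimes\D^{-1}\cB$. The first product does not involve $x$, and the second does not involve $y$. This is a contradiction. So $\cS'=0$ and $\cS\ne0$, which proves the theorem.

\section{Invariants of flags}\label{s5}

\subsection{The chain of flags}
Let $G$ be the simply connected complex group of type $\Gamma$, with maximal unipotent subgroup $U$ and Chevalley generators $e_i$, $f_i$. Let $V_i=V(\omega_i)$, with highest vector $v^+_i$ and principal minor $\Delta_i$. Let $\bar s_i$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ in $G$, and $\bar w$ the corresponding lift of $w$.

A \emph{flag} is a point of $G/U$. Its \emph{vertex} of type $i$ is $\xi_i(gU)=gv^+_i$. Put $\langle gU,g'U\rangle_i=\Delta_i(\bar w_0^{-1}g^{-1}g')$; this is the pairing of $\xi_{i^*}(gU)$ with $\xi_i(g'U)$. Given a word, define
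\[
g_0=1,\qquad g_k=g_{k-1}\exp(z_ke_{i_k})\bar s_{i_k},\qquad F_k=g_kU .
\]
The element $n=g_N\bar w_0^{-1}$ lies in $U(K)$, and $z_1,\dots,z_N$ are its dual PBW coordinates. So by \cite{HL,PBW}, $n$ does not depend on the word, and $b\mapsto b(n)$ maps the dual canonical basis of $\mathbb C[U]$ onto the simple modules in $K_{(0,N]}$. In particular, the flags $F_{mN}$ do not depend on the word. We record three properties.

\begin{enumerate}
\item[(F1)] For $s\le k\le s+N$ we have $F_k=g_{s+N}\bar w^{-1}U$, where $w=s_{i_{k+1}}\cdots s_{i_{s+N}}$. So in the frame $g_{s+N}$ the vertices of these flags are constant weight vectors.
\item[(F2)] $W_i(r,t)=\Delta_i(g_r^{-1}g_t)=\langle F_{r-N},F_t\rangle_i$. Indeed, the minors have the same initial values as the modules, and they satisfy the $T$-system by \cite[Theorem~1.17]{FZ}.
\item[(F3)] The flags $F_{k-1}$, $F_k$ differ only in the vertex of type $i=i_k$. The vertex $\xi_i(F_k)$ is linear in $z_k$ with leading coefficient $\xi_i(F_{k-1})$. In the frame $g_{k+N}$, the vertex $\xi_i(F_{k-1})$ is linear in $z_{k+N}$ with leading coefficient $\pm\xi_i(F_k)$. The wedge of the two vertices is $\bigotimes_{j\sim i}\xi_j(F_k)$, under the embedding $V(2\omega_i-\alpha_i)\subset\Lambda^2V_i$.
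\end{enumerate}

An \emph{invariant} is a $G$-invariant polynomial function on $(G/U)^m$ that is homogeneous in each flag. Its \emph{value} at a \emph{placement} $k_1\le\dots\le k_m$ is $\Phi(F_{k_1},\dots,F_{k_m})\in\mathbb C\otimes K_{(k_1+N,k_m]}$. If all gaps $k_{a+1}-k_a$ are at least $N$, the underlying Borel subgroups are generic, so the value of a non-zero invariant is non-zero. By (F3), \emph{sliding} the first or last flag towards the others amounts to taking leading coefficients, as long as the result is non-zero.

Call $\Phi$ \emph{good} if, for some word and some placement with gaps at least $N$, its value is a non-zero multiple of a simple class.

\begin{Proposition}\label{move}
If $\Phi$ is good, so are its cyclic rotations. Moreover, for every word and every placement, the value of $\Phi$ is a multiple of a simple class.
\end{Proposition}

\begin{proof}
Fix $t$. Let $h_k$ be the torus element with $h_k^{\omega_i}=W_i(k,t)$, and put
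\[
\tau_k=\frac{\prod_{j\sim i_k}W_j(k,t)}{W_{i_k}(k-1,t)\,W_{i_k}(k,t)},\qquad
u_k=\exp(\tau_te_{i_t})\cdots\exp(\tau_{k+1}e_{i_{k+1}}).
\]
Gauss decomposition in $SL_2$ and descending induction on $k$ give
\begin{equation}\label{gauge}
g_t^{-1}F_t=U,\qquad g_t^{-1}F_{k-N}=u_kh_k^{-1}\bar w_0^{-1}U\quad(k\le t).
\end{equation}
So a value of an invariant, at flags to the left of $F_{t-N}$, is a Laurent monomial in the $W_i(k,t)$ times a polynomial in the $\tau_k$ that is homogeneous under the torus.

If $k^+$ is the next occurrence of the letter $i_k$, then $\tau_k/\tau_{k^+}$ is the ratio of the two exchange monomials at the cluster variable $W_{i_k}(k,t)$. Grade by $X=W_j(r,t)$ as in Lemma~\ref{grad}. By compatibility in (W3), this ratio has degree zero unless $W_{i_k}(k,t)=X$, and has non-zero degree in that case. So the extreme components of our value are its extreme components for the total degree in the $\tau_k$ with $k\le r$, $i_k=j$.

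Suppose now that the value at $k_1,\dots,k_m$ is a non-zero multiple of a simple class, and that $k_2-k_1\ge N$. Take $t\ge k_m+2N$ and $r=k_2+N$. The $\tau_k$ with $k\le r$ enter the unipotent parts in \eqref{gauge} only through $F_{k_1}$. Let $\lambda$ be the weight of $\Phi$ in this flag. Then $\Phi$ is linear in $u_r^{-1}u_{k_1+N}v^-$, where $v^-$ is the lowest vector of $V(\lambda)$. The component of this vector along the highest vector has the largest degree for all $j$ at once. Its contribution to the value is
\[
\pm\,\Phi(F_t,F_{k_2},\dots,F_{k_m})\prod_i\bigl(\langle F_{k_1},F_{k_2}\rangle_{i^*}/W_i(r,t)\bigr)^{\lambda_i},
\]
which is non-zero because $F_t$ is generic. Apply Lemma~\ref{grad}(b) for each $j$ in turn, and remove the real factors by Lemma~\ref{grad}(c). We conclude that $\Phi(F_t,F_{k_2},\dots,F_{k_m})$ is a multiple of a simple class. This proves the statement on rotations.

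To reach a given placement, shift the initial placement far to the left by a power of $\D^2$. Then rotate the flags one at a time to the far right, and slide each of them back to its required position. If some step gives zero, the final value is zero. Finally, the values at placements in $N\mathbb Z$ are the same for all words, so we may change the word.
\end{proof}

Call a good invariant \emph{real} if its square is good. For example, the $\langle F,F'\rangle_i$ are real.

\begin{Corollary}\label{subst}
Let $\Phi$ be real and depend on one of its flags only through $\xi_i$. Let $\zeta(F,F')\in V_i$ be a homogeneous polynomial covariant such that $\zeta(U,\bar w_0U)$ is an extremal vector. Replacing that flag by the pair $F,F'$, and $\xi_i$ by $\zeta$, gives a real invariant.
\end{Corollary}

\begin{proof}
Let the extremal vector have weight $w\omega_i$. Choose a word beginning with a reduced word for $w$, of length $k$. Then $\xi_i(F_k)$ is a constant multiple of $\zeta(F_0,F_N)$. Place the flag at $k$ and the others far apart, and apply Proposition~\ref{move}.
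\end{proof}

\subsection{Three flags}
Let $\mathsf A=\mathbb C[G/U]=\bigoplus_\nu V(\nu)$, a factorial ring, and let $\BB$ be its dual canonical basis. We use the following standard facts \cite{Kas,Lus}.
\begin{itemize}
\item The structure constants and the matrix entries of $e_i$, $f_i$ are non-negative integers. Suitably normalized extremal vectors and their powers lie in $\BB$.
\item Let $\varepsilon_i(b)$, $\varphi_i(b)$ be the largest powers of $e_i$, $f_i$ that do not kill $b\in\BB$. Then $f_ib$ equals $\varphi_i(b)\tilde f_ib$ plus elements with $\varphi_i<\varphi_i(b)-1$, and similarly for $e_i$.
\item $\bar w_0$ permutes $\pm\BB$, and the functions $u\mapsto b(u\bar w_0)$ belong to the dual canonical basis of $\mathbb C[U]$ up to sign.
\end{itemize}

A generic pair of flags is uniquely of the form $F=gh^{-1}\bar w_0^{-1}U$, $F'=gU$, with $h$ in the torus. Put $D_i=h^{\omega_i}=\langle F,F'\rangle_i$. For $w\in\mathsf A$ and $b\in\BB$ define
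\[
w^\sharp(F,H,F')=w(g^{-1}H),\qquad \Phi_b=D^{\varepsilon(b)}b^\sharp,\qquad D^{\varepsilon(b)}=\prod_iD_i^{\varepsilon_i(b)}.
\]
Let $i\ne j$. Replace $F'$ by $g\exp(f_j/y)\alpha_j^\vee(y)U$ and $F$ by $g\exp(\kappa e_i/x)\alpha_i^\vee(x)^{-1}h^{-1}\bar w_0^{-1}U$, where $\kappa=h^{-\alpha_i}$. This multiplies $D_i$ by $x$ and $D_j$ by $y$, and turns $\Phi_b$ into
\begin{equation}\label{ends}
x^{\varepsilon_i(b)}y^{\varphi_j(b)}D^{\varepsilon(b)}\bigl(\exp(\kappa e_i/x)\exp(f_j/y)\,b\bigr)^\sharp .
\end{equation}
The new $F'$ equals $g\exp(ye_j)\bar s_jU$, and at $y=0$ it sweeps out a dense part of the divisor $D_j=0$. Hence $\Phi_b$ is a polynomial, and it is not divisible by any $D_j$.

\begin{Lemma}\label{three}
\begin{enumerate}
\item[(a)] $\Phi_b(F,H,F')$ is good.
\item[(b)] Let $w\in V(\nu)$ be a weight vector. If the value of $D^aw^\sharp$, at a placement with gaps at least $N$, is a multiple of a simple class, then $w$ is a multiple of an element of $\BB$.
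\item[(c)] If $b$ is irreducible in $\mathsf A$, the value of $\Phi_b$ for the standard word, at a placement with gaps at least $2N$, is irreducible.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\Phi_b(F_{-N},F_N,F_0)=b(n\bar w_0)$, so $\Phi_b$ is good in the order $F,F',H$. Exchanging $F$ and $F'$ replaces $\Phi_b$ by $\pm\Phi_{b'}$, where $b'=\pm\bar w_0b\in\BB$. So $\Phi_b$ is good in the order $F',F,H$, and a rotation gives (a). By (a) and (W3), for large $a$ the $D^ab^\sharp$, with $b$ of a given degree and weight, are linearly independent multiples of simple classes. This gives (b).

In (c), $\Phi_b$ is irreducible on $(G/U)^3$. Let the placement be $(s,r,t)$, and invert the irreducible polynomials $\langle F_s,F_r\rangle_i$ and $\langle F_r,F_t\rangle_i$. The value becomes a unit times $\Phi_b(\bar w_0^{-1}U,U,u'u\,u''\bar w_0U)$. Here $u=g_r^{-1}g_{r+N}\bar w_0^{-1}$ has coordinates $z_{r+1},\dots,z_{r+N}$, while $u',u''\in U$ depend only on the other variables. So the value becomes irreducible or a unit. Since the gaps are at least $2N$, every triple of Borel subgroups occurs. Hence an inverted polynomial divides the value only if the corresponding pairing divides, and so equals, $\Phi_b$.
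\end{proof}

\section{Proof of Theorem~\ref{real}}\label{s6}

From now on we use the standard word. We write $\sim$ between vectors or functions for equality up to a non-zero constant.

\subsection{One arm}\label{arm}
Let $1,\dots,\alpha$ be an arm of $\Gamma$, numbered from its end, and let $o=\alpha+1$ be the branch node. The $r_m$ are equal along the arm, so adjacent letters of the arm alternate. For $m\le\alpha+1$ we have $V_m\subset\Lambda^mV_1$ and $v_m^+=\epsilon_1\wedge\dots\wedge\epsilon_m$, where $\epsilon_1,\epsilon_2,\dots$ are the top weight vectors of $V_1$.

Let $i_k=m\le\alpha$. Starting from $k$, pass to the next letter $m-1$, then to the next $m-2$, and so on, ending at a position $k'$ with letter $1$. Put $v(k)=\xi_{1^*}(F_{k'-N})\in V_1^*$. In the frame $g_{k'}$ this is the coordinate along $\epsilon_1$. By alternation, $s_{i_{k+1}}\cdots s_{i_{k'}}$ sends the weight of $\epsilon_1$ to that of $\epsilon_m$. So (F1) gives the contraction formula
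\begin{equation}\label{contr}
\iota_{v(k)}\,\xi_{m+1}(F_k)=\pm\,\xi_m(F_{k-1}).
\end{equation}

Take $k_0<k_1<\dots<k_\alpha\le t$ with $i_{k_m}=m$ for $m\ge1$. Put $v_0=\xi_{1^*}(F_{k_0-N})$, $v_m=v(k_m)$, and
\[
\Psi=\langle v_0\wedge\dots\wedge v_\alpha,\ \xi_o(F_t)\rangle .
\]
The invariant $\Psi$ arises from $\langle v_0,\xi_1\rangle$ by the substitutions $\xi_m\mapsto\iota_{v_m}\xi_{m+1}$. So it is real by Corollary~\ref{subst}.

Slide $F_t$ to $F_{k_\alpha}$ and apply \eqref{contr}, then slide to $F_{k_{\alpha-1}}$, and so on. We end with $W_1(k_0,k_1-1)$. Thus the zeros of $\Psi$ are the letters $m$ in $(k_{m-1},k_m)$ for $m\le\alpha$, and the letters $o$ in $(k_\alpha,t]$. Comparing with \eqref{gap}, these are the minimal affinizations along the path $1,\dots,o$; some strings may be empty. The involution $Y_{i,q^p}\mapsto Y_{i,q^{-p}}$ preserves reality and reverses the direction of the path. This proves the statement on type $E$.

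\subsection{Through the branch node}\label{through}
In the remaining types, each linear minimal affinization is, up to reversal, a truncation of one along a path $1,\dots,\alpha,o,c$, where $c$ is an arm of length one. Choose $l$ with $i_l=c$, later than the last letter $o$ before $k_\alpha$. Put $\psi=\xi_c(F_{l-1})$ and $\eta=\xi_c(F_t)$, with $t$ large. We use the following invariant $\Phi(v_0,\dots,v_\alpha,\psi,\eta)$.
\begin{itemize}
\item If $\Gamma$ is of type $D$ and $V_1$ is the vector representation, $\Phi=\langle v_0v_1\cdots v_\alpha\psi,\eta\rangle$, with Clifford multiplication.
\item If $\Gamma$ is of type $D$ and $1$, $c$ are the spin nodes, $\Phi=\langle \eta\cdot v_0,\ v_1\cdot\psi\rangle$, where the dots are the products with values in the vector representation.
\item If $\g$ is of type $F_4$, then $\Gamma=E_6$, $\alpha=2$, and $V_c$ is the adjoint representation. We take $\Phi=\mathsf N(\eta v_0,v_1,\psi v_2)$, where $\mathsf N(u,u',u'')=\langle u\times u',u''\rangle$ is the cubic form on $V_1^*$.
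\end{itemize}
Each product above takes values in a minuscule representation and is non-zero on a generic pair of vertices. So $\Phi$ is real, by Corollary~\ref{subst} and one rotation.

Slide $F_t$ to $F_l$. Then the symmetric part of $\psi\otimes\eta$ lies in $V(2\omega_c)$, and $\psi\wedge\eta=\xi_o(F_l)$. The difference $(\alpha+1)\omega_1-\omega_o$ is a sum of simple roots of the arm, and $2\omega_c=\omega_o+\alpha_c$. Hence $V_1^{\otimes(\alpha+1)}$ contains $V_o$ once and does not contain $V(2\omega_c)$. So $\Phi$ becomes a constant multiple of $\langle v_0\wedge\dots\wedge v_\alpha,\xi_o(F_l)\rangle$.

The constant is non-zero. To see this, take for $\psi,\eta$ the two highest weight vectors of $V_c$, and for the $v_m$ the $\alpha+1$ lowest weight vectors of $V_1^*$. Then all partial products are non-zero weight vectors, and the total weight is zero.

Thus $\Phi$ has the zeros of $\Psi$, with the letters $o$ taken in $(k_\alpha,l)$, followed by the letters $c$ in $(l,t]$. By \eqref{gap}, this gives all minimal affinizations along the path, which proves the theorem.

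\section{Proof of Theorem~\ref{closed}: types $C_3$, $D_4$, $G_2$}\label{s7}

Here $\Gamma=D_4$. Let $o$ be the branch node and $a,b,c$ the other nodes in any order. Juxtaposition denotes the triality products $V_a\times V_b\to V_c$ and the action of the adjoint representation $V_o$.

A vertex of type $o$ is an isotropic plane in each of $V_a$, $V_b$, $V_c$. Vertices $\eta_b$, $\eta_c$ of one flag are maximal isotropic subspaces of $V_a$; let $[\eta_b,\eta_c]\in\Lambda^3V_a$ represent their intersection.

\subsection{The modules}
Let $\xi$ denote vertices of a left flag and $\eta$ vertices of a right flag of the chain. Let $v$ be a vertex of type $a$ of a flag between them. We allow adjacent commuting letters to be reordered when choosing flags. Define
\begin{gather*}
\sP_0=\langle\xi_i,\eta_i\rangle,\qquad \sP_1=\langle\xi_a,\eta_ov\rangle,\qquad
\sP_2=\langle\xi_o,\iota_v[\eta_b,\eta_c]\rangle\sim\langle\xi_o\eta_b,v\eta_c\rangle,\\
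\sP_3=\langle\xi_b,v\eta_c\rangle,\qquad \sP_4=\langle\xi_o,v\wedge\eta_ov\rangle\sim\langle\xi_ov,\eta_ov\rangle,\\
\sP_5=\langle\xi_a,\chi\eta_b\rangle,\qquad \sP_6=\langle\xi_b,\chi\eta_a\rangle,\qquad \sP_7=\langle\xi_o\chi,\eta_o\chi\rangle .
\end{gather*}
In the last line $\chi=v\psi$, with inner vertices $v=\xi_a(F_{k-N})$ and $\psi=\xi_b(F_{l-1})$. As in Section~\ref{through}, $i_k=a$, $i_l=b$, and $l$ is later than the position $m$ of the last letter $o$ before $k$. By (F2),
\begin{equation}\label{nz}
\langle\xi_b(F_{m-N}),\psi\rangle=W_b(m,l-1)\ne0,
\end{equation}
and the mirror image of this condition holds as well.

Let $\sP_1'$, $\sP_2'$ be obtained from $\sP_1$, $\sP_2$ by exchanging $\xi$ and $\eta$. We call the non-zero values of all these invariants \emph{admissible}; the subscript is their \emph{rank}. By Corollary~\ref{subst}, they are multiples of real simple classes.

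Let $\cK$ be the set of their prime factors. We show that $\cK$ is closed. It then contains the linear minimal affinizations, which are truncations of $\sP_5$ by Section~\ref{through}.

\subsection{Sources}
Each of $\sP_0,\dots,\sP_4$ has the form $\langle\xi_i,\zeta\rangle$, with $\zeta$ linear in the rightmost vertex. By (F3), $\Wr$ is the pairing of $\bigotimes_{j\sim i}\xi_j$ with the wedge of two successive values of $\zeta$. These two values span a line of extremal vectors. So their wedge is proportional to the product of the vertices of types $j\sim i$ incident with that line.

For $\sP_1$, $\sP_2$ (with rightmost vertex $\eta_b$), $\sP_3$, $\sP_4$ these vertices are, respectively,
\[
\iota_v[\eta_b,\eta_c];\qquad \eta_ov,\ v\eta_c,\ \eta_c;\qquad v\wedge\eta_ov;\qquad v,\ v\eta_c,\ v\eta_b .
\]
The factor of proportionality is an invariant of $v$ and the right flag, hence a power of $\langle v,\eta_a\rangle$. The degree in $v$ determines the power. With both outer flags moved one step inwards, we obtain
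\begin{equation}\label{sources}
\begin{gathered}
\Wr\sP_0\sim\prod_{j\sim i}\langle\xi_j,\eta_j\rangle,\qquad
\Wr\sP_1\sim\langle v,\eta_a\rangle\,\sP_2,\qquad
\Wr\sP_2\sim\langle\xi_c,\eta_c\rangle\,\sP_1\sP_3,\\
\Wr\sP_3\sim\sP_4,\qquad
\Wr\sP_4\sim\langle\xi_a,v\rangle\langle v,\eta_a\rangle\langle\xi_b,v\eta_c\rangle\langle\xi_c,v\eta_b\rangle .
\end{gathered}
\end{equation}
The mirror images of these formulas hold for $\sP_1'$ and $\sP_2'$. The formulas remain true for any isotropic vector in place of $v$. Applying them to $\chi$ gives
\begin{equation}\label{sources2}
\Wr\sP_5\sim\sP_7,\qquad\Wr\sP_6\sim\sP_7,\qquad
\Wr\sP_7\sim\langle\xi_c,\chi\rangle\langle\chi,\eta_c\rangle\,\sP_5\sP_6,
\end{equation}
where $\langle\xi_c,\chi\rangle$ and $\langle\chi,\eta_c\rangle$ are of the form $\sP_3$.

\subsection{Truncations}
Slide the left flag $F_s$ to the right, and let a superscript $+$ denote the next vertex, or pair of vertices. We \emph{stop} as soon as the condition in the second column below holds, with $F_s$ just before the next change of vertex.
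\[
\begin{array}{l|l|l|l}
&\text{stop}&\text{identity}&\text{value}\\\hline
\sP_1&\xi_a^+=v&\xi_a\wedge v\sim\xi_o&\langle\xi_o,\eta_o\rangle\\
\sP_5&&&\langle\xi_o\psi,\eta_b\rangle\\\hline
\sP_1'&\xi_o^+v=0&\xi_ov\sim\xi_a&\langle\xi_a,\eta_a\rangle\\
\sP_4&&&\langle\xi_a,\eta_ov\rangle\\\hline
\sP_2&v\in\xi_o^+&\xi_o\wedge v\sim[\xi_b,\xi_c]&\langle\xi_b,\eta_b\rangle\langle\xi_c,\eta_c\rangle\\
\sP_7&&&\langle\xi_b,\psi\rangle\langle\eta_o\xi_c,\psi v\rangle\\\hline
\sP_2'&\iota_v[\xi_b,\xi_c]^+=0&\iota_v[\xi_b,\xi_c]\sim\xi_o&\langle\xi_o,\eta_o\rangle\\\hline
\sP_3&v\xi_b^+=0&v\xi_b\sim\xi_c\ \text{or}\ \xi_o\,\xi_c(F_{s+N})&\sP_0\ \text{or}\ \sP_1'\\\hline
\sP_6&v\xi_b=0&\text{Clifford relation}&\langle\xi_b,\psi\rangle\langle v,\eta_a\rangle
\end{array}
\]
Let us justify the identities. Two successive planes $\xi_o$, $\xi_o^+$ meet in $\xi_a$ and span $[\xi_b,\xi_c]$. Two successive spaces $[\xi_b,\xi_c]$ meet in $\xi_o$. For $\sP_3$, the vector $v\xi_b$ lies in the plane $\xi_o\subset V_c$, and the table lists the two weight vectors of this plane in the frame $g_{s+N}$. By (F1), all the vectors involved are constant weight vectors in that frame, so the factors of proportionality are constants.

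In each case the value at the stop is a product of values of lower rank; for $\sP_7$ the second factor is of the form $\sP_2'$. Beyond the stop the value vanishes, except for $\sP_6$, where the same factorization persists.

If the right flag is far away, the value at the stop is non-zero. For $\sP_5$, $\sP_6$, $\sP_7$ this follows from \eqref{nz}. In the case of $\sP_7$ one also needs that $\psi v$ is not proportional to $\xi_c$. Otherwise $\psi$ and $\xi_b$ would both be incident with $\xi_c$, and hence orthogonal. The right end is treated symmetrically.

\subsection{Conclusion}
Let $\cT\in\cK$ be non-fundamental. Choose an admissible $\Phi$ divisible by $\cT$, of least rank, and with the outer flags as close together as possible. Then neither end is at or beyond its stop.

Let $x$ be the variable at which a left vertex next changes. Then $\Phi$ is linear in $x$, and the coefficient of $x$ is the next value. This coefficient is non-zero: $\Phi$ is a non-constant truncation, from the right, of a value whose leftmost zero is $x$. By minimality, $\cT$ involves $x$. Similarly $\cT$ involves the last variable $y$, in which $\Phi$ is also linear.

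So Theorem~\ref{main} applies to $\cT$, and $\Phi/\cT$ is free of $x$ and $y$. The modules $\cL$, $\cR$, $\cB$ divide admissible values. The module $\cS$ divides $\Wr\Phi$, which is a product of admissible values by \eqref{sources} and \eqref{sources2}. By Lemma~\ref{irr}, all prime factors of these four real modules lie in $\cK$. Hence $\cK$ is closed.

\section{Proof of Theorem~\ref{closed}: the remaining types}\label{s8}

Now $\Gamma$ is $D_n$ with $n\ge5$, or of type $E$. Suppose that $\cK$ is closed and contains the linear minimal affinizations. By repeated passage to $\cL$ or $\cR$, truncations of products of members of $\cK$ are again such products.

Fix $r$. Call an irreducible $b\in\BB$ \emph{reached} if the value of $\Phi_b$ at $(s-N,r,t)$ is a multiple of a member of $\cK$ for all $s\ll r\ll t$. By sliding and Lemma~\ref{three}(c), it suffices to know this for some arbitrarily distant $s$ and $t$.

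\subsection{Two moves}
\begin{Lemma}\label{moves}
Let $b$ be reached, and let $i\neq j$ and $\varepsilon_i(b)=1$. Define $w$ in the following two cases.
\begin{enumerate}
\item[(I)] If $\varphi_j(b)=1$, put $w=e_ib\cdot f_jb-b\cdot e_if_jb$.
\item[(II)] If $\varphi_j(b)=2$ and $\varphi_j(e_ib)=1$, then $e_i\tilde f_jb=0$. Put $w=e_ib\cdot\tilde f_jb$.
\end{enumerate}
If $w\ne0$, then $w$ is a multiple of an element of $\BB$, and every irreducible factor $b'\in\BB$ of $w$ with $\Phi_{b'}$ real is reached.
\end{Lemma}

\begin{proof}
Take $s\ll r\ll t$ with $i_{s+1}=i$ and $i_t=j$. Let $D$ and $\sharp$ refer to the placement $(s+1-N,r,t-1)$. Put $W=W_j(s,t-1)$ and $W'=W_j(s,t)$. By \eqref{gauge}, the value of $\Phi_b$ at $(s-N,r,t)$ is \eqref{ends}, with
\[
x=W_i(s,t-1)/W_i(s+1,t-1),\qquad y=W'/W .
\]
These differ from $z_{s+1}$ and $z_t$ by functions of the variables in between, so they can be used to compute $\Wr$. In case (I) we get $\Wr=\kappa D^{2\varepsilon(b)}w^\sharp$.

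Consider case (II). The element $e_if_jb=f_je_ib$ lies in $\BB$, and $e_if_jb-2e_i\tilde f_jb$ has non-negative coefficients. So $e_i\tilde f_jb=0$.

Put $\Theta(u)=xD^{\varepsilon(b)}(\exp(\kappa e_i/x)u)^\sharp$. This is the value of $D^{\varepsilon(b)}u^\sharp$ at $(s-N,r,t-1)$. After rescaling $\Theta$, we have the members of $\cK$
\[
\cT_0=\Theta(b),\qquad \cT_2=\Theta\bigl(y^2b+yf_jb+\tfrac12f_j^2b\bigr).
\]
Let $\cT_1$ be the left module of $\cT_2$. We claim that $\cT_1$ equals
\[
\tilde\cT=\Theta(yb+\tilde f_jb).
\]

We have $\partial_y\cT_2-2\tilde\cT=\Theta(f_jb-2\tilde f_jb)$. The constituents $b''$ of $f_jb-2\tilde f_jb$ have $\varphi_j(b'')=0$, hence $\varepsilon_j(b'')=\varepsilon_j(b)$. They also have $\varepsilon_l(b'')\le\varepsilon_l(b)$ for $l\ne j$. So $\tilde\cT$ is a polynomial. It has the same coefficient of $z_t$ as $\cT_1$, so $\cT_1-\tilde\cT\in\mathbb C\otimes K_{(s,t-1]}$.

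Next, $W\tilde\cT=W'\cT_0+\tilde Q$, where $\tilde Q=W\Theta(\tilde f_jb)$ is a multiple of a simple class by Lemma~\ref{three}(a) and (W3). It is not divisible by $W$, because $W'\cT_0$ is not.

On the other hand, $W$ is a composition factor of $W'\otimes\D S_t$. So $\dd(W,\cT_1)\le1$ by (R1), (W2), (W3). Hence $W\cT_1=W'\cT_0+Q$ with $Q$ zero or simple. By (W3), $Q-\tilde Q=W(\cT_1-\tilde\cT)$ is a combination of simple classes divisible by $W$. This forces $Q=\tilde Q$, and the claim follows.

Thus $\cT_1=D^{\varepsilon(b)}(xy\,b+x\,\tilde f_jb+\kappa y\,e_ib)^\sharp$ up to a constant, and $\Wr\cT_1\sim\kappa D^{2\varepsilon(b)}w^\sharp\neq0$. The coefficient $\cT_0$ of $y$ is irreducible, and it cannot divide $\cT_1$ since $\Wr\cT_1\ne0$. So $\cT_1$ is prime and belongs to $\cK$.

In both cases, $\kappa D^{2\varepsilon(b)}w^\sharp$ is a multiple of a simple class which is a product of members of $\cK$. Lemma~\ref{three}(b) gives the first assertion. The value of $\Phi_{b'}$ is irreducible, so it divides one of these members. It is real, so it is a multiple of that member by Lemma~\ref{grad}(c).
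\end{proof}

\subsection{Pl\"ucker coordinates}
For $\Gamma=D_n$ we use the usual numbering. In type $E$ we put $n=5$ and use the subdiagram $D_5$ in which $1,2$ is an arm of $\Gamma$ and $3$ is the branch node. The top $D_5$-components of the modules $V(m\omega_2)$ then form a subring of $\mathsf A$, isomorphic to the corresponding ring for $D_5$. So the computation below is the same in all cases.

Order the basis of the vector representation as $1,\dots,n,\bar n,\dots,\bar1$. The operators act by
\[
f_a:\ a\mapsto a+1,\ \ \overline{a+1}\mapsto\bar a\quad(a<n),\qquad
f_n:\ n-1\mapsto\bar n,\ \ n\mapsto\overline{n-1},
\]
and $e_a$ is the transpose of $f_a$. Let $p_{a,a'}=a\wedge a'\in V(\omega_2)$. For $a<a'\ne\bar a$ this is an extremal element of $\BB$. It is irreducible, and $\Phi_{p_{a,a'}}$ is real. These elements satisfy the three-term Pl\"ucker relations.

The element $p_{2,3}$ is reached. Indeed, by Section~\ref{arm} applied to the path $1,2,3$, the minimal affinizations supported on $\{1,3\}$ are the values of $\langle v_0\wedge v_1\wedge v_2,\xi_3\rangle$ with $v_1$, $v_2$ successive vertices, that is, with $v_1\wedge v_2=\xi_{2^*}$. We choose $r$ to be the position of this vertex. This invariant has the same weights as $\Phi_{p_{2,3}}$. The weight $\omega_3-\omega_1$ has multiplicity one in $V(\omega_2)$, so the two are proportional.

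Put $c=n-3\geq2$ and $J=p_{c,n-1}\,p_{c,\overline{n-1}}-p_{c,n}\,p_{c,\bar n}$. We apply Lemma~\ref{moves} as follows. Each line produces the element needed for the next one.
\[
\begin{array}{l|c|l|l}
b&\text{move}&(i,j)&w\\\hline
p_{a,a+1},\ \ a=2,\dots,n-2&\text{I}&(a-1,a+1)&p_{a-1,a}\,p_{a+1,a+2}\\
p_{n-1,n}&\text{II}&(n-2,n)&p_{n-2,n}\,\tilde f_nb\\
p_{n-2,n}&\text{I}&(c,n-2)&p_{c,n}\,p_{n-1,n}\\
p_{c,n}&\text{I}&(n-1,n)&J\\
J&\text{II}&(n-2,c)&p_{c,c+1}\,p_{c,\overline{n-1}}\,\tilde f_cb\\
p_{c,\overline{n-1}}&\text{I}&(n-1,n-2)&p_{c,\bar n}\,p_{c,\overline{c+1}}\\
p_{c,\overline{c+1}}&\text{II}&(c-1,c)&p_{c-1,\overline{c+1}}\,\tilde f_cb
\end{array}
\]

Only the two lines involving $J$ need comment. The element $J$ is a multiple of an element of $\BB$ by Lemma~\ref{moves}, and the corresponding invariant is real by Theorem~\ref{main} and Lemma~\ref{irr}. If $J$ were reducible, its weight would force it to be proportional to some $p_{c,a}p_{c,\bar a}$. But the only linear relation among these $n-1\ge4$ products is the isotropy relation, which involves all of them. So $J$ is irreducible. Finally, $\varphi_c(J)=2$ and $e_{n-2}J=p_{c,c+1}p_{c,\overline{n-1}}$. The last element is killed by $e_{n-2}$ and has $\varphi_c=1$, as required for move II.

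\subsection{The contradiction}
Let $b=p_{c,\overline{c+1}}$ and $h=\tilde f_cb$. By the last line of the table, $p_{c-1,\overline{c+1}}\,h$ is a multiple of an element of $\BB$.

We have $e_ch=b$ and $e_cb=0$. Also $e_{c+1}h=0$, by case (II) of Lemma~\ref{moves} with $i=c+1$. Apply $e_{c+1}$ and then $e_c$ to $p_{c-1,\overline{c+1}}\,h$. Each time the square of the operator gives zero, so the result is again a multiple of an element of $\BB$. But the result is
\[
p_{c-1,\overline{c+2}}\;p_{c,\overline{c+1}}
=p_{c-1,c}\;p_{\overline{c+2},\overline{c+1}}+p_{c-1,\overline{c+1}}\;p_{c,\overline{c+2}} .
\]
The two products on the right are non-negative combinations of elements of $\BB$. They are not proportional, since $\mathsf A$ is factorial. So their sum involves at least two elements of $\BB$. This contradiction shows that $\cK$ does not exist, and completes the proof of Theorem~\ref{closed}.

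\end{document}
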